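\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\pipe}{\mathord{|}}
\newcommand{\plus}{\mathord{+}}
\newcommand{\conc}{\mathord{\circ}}
\newcommand{\kstar}{\mathord{\star}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of the Dichotomy for\\ Regular Expression Membership Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bringmann, Gr\o nlund, and Larsen [FOCS'17] determined the complexity of matching a string of length $n$ against a homogeneous regular expression of size $m$, for every fixed type. Up to simplification, each type is solvable in almost-linear time, is conditionally quadratic, or is the Word Break problem. Their proof builds on five lower bounds of Backurs and Indyk [FOCS'16].

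We give a short proof of the whole classification, including those five bounds. It has three main simplifications:
\begin{itemize}
\item Word Break is solved in time $O(n(m\log m)^{1/3}+m)$ by the textbook dynamic program, run in phases of a single length, with one convolution per phase for each of a few marked words.
\item All hard types that start with a concatenation are handled by one reduction, to patterns made of mandatory and optional letters. Each remaining hard type takes a few lines.
\item The enumeration of types by tree diagrams is replaced by a direct argument.
\end{itemize}
The only outside results used are dictionary matching, fast convolution, the divisor bound, and the reduction from satisfiability to Orthogonal Vectors.
\end{abstract}

\section{Introduction}

Regular expressions are built from letters by concatenation $\conc$, union $\pipe$, star $\kstar$, and plus $\plus$. The \emph{membership} problem asks whether an expression $R$ of size $m$ matches a string $s$ of length $n$. Thompson's algorithm~\cite{Thompson} answers this in time $O(nm)$, and it is natural to ask which expressions admit something faster.

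Backurs and Indyk~\cite{BI} made the question precise through \emph{types}. An expression is homogeneous of type $t\in\{\conc,\pipe,\kstar,\plus\}^*$ if the operation on level $i$ of its syntax tree is always $t_i$, and \emph{$t$-membership} is the problem restricted to such expressions. They gave fast algorithms, or quadratic lower bounds under the Strong Exponential Time Hypothesis (SETH), for the types of depth at most three. The case they left open was $\plus\pipe\conc$. This is the \emph{Word Break} problem: decide whether $s$ is a concatenation of words from a dictionary $D$.

Bringmann, Gr\o nlund, and Larsen~\cite{BGL} settled Word Break and classified the types of all depths. Later work has refined parts of their theorem. Schepper~\cite{Schepper} studied how many logarithmic factors can be saved for the hard types. Chan and He~\cite{CH} adapted the Word Break algorithm to minimize the number of words. Bringmann, Gr\o nlund, K\"unnemann, and Larsen~\cite{BGKL} derived the Word Break lower bound from the acceptance problem for nondeterministic automata. To our knowledge, the simplest proof of the full classification so far combines~\cite{BI}, \cite{BGL}, and~\cite{BGKL}.

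\subsection{Our Results}

We prove the main theorem of~\cite{BGL} without using any statement from these papers. Below we state its parts, and say for each what is new in the proof and what is borrowed.

\paragraph{Word Break Problem.}
We obtain the same running time as~\cite{BGL}.

\begin{theorem}\label{thm:wbalgo}
There is a deterministic algorithm for Word Break with running time $O(n(m\log m)^{1/3}+m)$.
\end{theorem}

Speeding up the dynamic program by convolutions for selected words is the idea of~\cite{BI,BGL}. The algorithm of~\cite{BGL} splits the dictionary into $\log m$ length classes, builds a trie and a path packing for each class, matches the tries against a suffix tree, and combines two query procedures. We need none of these steps. We bound the \emph{total length} of the selected words, by choosing the lightest of $\lambda$ residue classes. One phase length then serves all words.

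The matching lower bound concerns combinatorial algorithms, in the usual informal sense that excludes fast matrix multiplication. It rests on the same hypothesis as in~\cite{BGL}.

\begin{conjecture}\label{conj:clique}
For no $k\ge3$ and $\eps>0$ is there a combinatorial $O(N^{k-\eps})$ time algorithm for $k$-Clique on $N$ vertices.
\end{conjecture}

\begin{theorem}\label{thm:wblower}
Under Conjecture~\ref{conj:clique}, no combinatorial algorithm solves Word Break in time $O(nm^{1/3-\eps}+m)$, for any $\eps>0$.
\end{theorem}

Here we claim no new idea. Storing information in the position of a cut is from~\cite{BGL}, and passing through automata is from~\cite{BGKL}. We give a compact version, which we reuse for the type $\pipe\plus\pipe\conc$.

\paragraph{Almost-Linear Time Algorithms.}
The easy types are covered by two algorithms.

\begin{theorem}\label{thm:easy}
The $t$-membership problem has a deterministic algorithm with running time $n^{1+o(1)}+O(m)$ if $t$ is a subsequence of $\pipe\plus\conc\pipe$, and one with running time $O(n\log^2n+m)$ if $t$ is a subsequence of $\pipe\plus\conc\plus$.
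\end{theorem}

These are essentially the algorithms of~\cite{BGL}, which use the run-length encoding of~\cite{BI}. We present them so that all subsequences are treated at once.

\paragraph{Quadratic Lower Bounds.}
Call a type \emph{OV-hard} if Orthogonal Vectors on $N$ vectors of dimension $d$ reduces, in deterministic time $O(Nd^3)$, to one instance of its membership problem over a constant-size alphabet.

\begin{theorem}\label{thm:hard}
Every type with one of the following prefixes is OV-hard:
\begin{enumerate}
\item $\plus\pipe\conc\pipe$, \ $\plus\pipe\conc\plus$, \ or $\pipe\plus\pipe\conc$;
\item $r\conc u$, where $r\in\{\plus,\pipe\}^*$ and $u\in\{\kstar,\ \plus\kstar,\ \pipe\kstar,\ \plus\pipe,\ \pipe\plus,\ \pipe\conc,\ \plus\conc\}$.
\end{enumerate}
\end{theorem}

This replaces five reductions of~\cite{BI}, three of~\cite{BGL}, and the transfer rules of~\cite{BGL}. Our gadgets for single coordinates are variants of those in these papers. The principle of forcing one irregular step, which only an orthogonal pair permits, goes back to~\cite{BI}. What is new is that we apply it once, to patterns with optional letters, and obtain all of item~2 by substitution. For the first two types of item~1, a parity argument replaces the offset construction of~\cite{BGL}.

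\paragraph{Dichotomy.}
Following~\cite{BGL}, a type \emph{simplifies} if one of the three rules below applies to it.

\begin{lemma}\label{lem:simplify}
Each of the following rules turns a type into one whose membership problem is equivalent under linear-time reductions:
\begin{enumerate}
\item shorten a substring $pp$ to $p$, where $p$ is any operation;
\item shorten a substring $\plus\pipe\plus$ to $\plus\pipe$;
\item change a prefix $r\kstar$ with $r\in\{\plus,\pipe\}^*$ to $r\plus$.
\end{enumerate}
Every sequence of rule applications is finite.
\end{lemma}

\begin{theorem}[The dichotomy of~\cite{BGL}]\label{thm:main}
Every type $t$ satisfies one of the following:
\begin{itemize}
\item $t$ simplifies;
\item $t$ is a subsequence of $\pipe\plus\conc\plus$ or $\pipe\plus\conc\pipe$, and $t$-membership is in almost-linear time;
\item $t=\plus\pipe\conc$, and $t$-membership takes time $(nm^{1/3}+m)^{1\pm o(1)}$, in the sense of Theorems~\ref{thm:wbalgo} and~\ref{thm:wblower};
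\item $t$ is OV-hard. Hence $t$-membership takes time $(nm)^{1-o(1)}$, i.e., it has no $O((nm)^{1-\eps})$ algorithm for any $\eps>0$, assuming SETH or just the OV conjecture.
\end{itemize}
\end{theorem}

The bounded-width form of SETH assumed in~\cite{BGL} was recently refuted together with ETH; see~\cite{MIT} for an account. We make no use of this. Theorem~\ref{thm:hard} is an unconditional reduction, so the last item keeps its content under the OV conjecture. That conjecture also follows from the version of SETH for unbounded clause width, which~\cite{MIT} reports to be open.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the facts we cite. Sections~\ref{sec:wblower} and~\ref{sec:wbalgo} contain the lower and the upper bound for Word Break. Section~\ref{sec:easy} treats the easy types and Section~\ref{sec:hard} the hard ones. Section~\ref{sec:dichotomy} shows that no type is left over.

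\section{Preliminaries}\label{sec:prelim}

We use the conventions of~\cite{BGL}. An expression $R$ is a rooted ordered tree whose leaves carry letters. Nodes labelled $\conc$ or $\pipe$ have one or more children, and nodes labelled $\plus$ or $\kstar$ have exactly one. The language $L(R)$ is defined as usual, and the size of $R$ is its number of nodes. The root is on level~1. We say that $R$ \emph{has type $t$} if every inner node lies on a level $i\le|t|$ and is labelled $t_i$. Leaves may lie on any level, so an expression of type $t$ also has every type with prefix $t$. When a string is matched, we say that a subexpression \emph{reads} the part assigned to it.

We work on the word RAM, and letters are positive integers bounded by $O(n+m)$. Any ordered alphabet can be brought into this form by sorting, which does not affect Theorem~\ref{thm:main}. For a string $w=w_1\cdots w_h$ that does not contain the letter $\#$, we write
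\[
\pad_q(w)=\#^q\,w_1\,\#^q\,w_2\cdots\#^q\,w_h\,\#^q .
\]

The algorithms use three standard facts.

\begin{fact}[Aho--Corasick~\cite{AC}; see~\cite{DL} for integer alphabets]\label{fact:ac}
Let $D$ be a set of nonempty strings of total length at most $m$, where $m\ge2$, and let $s$ have length $n$. In time $O(m+n\log m)$ one can find, whenever they exist, the longest suffix in $D$ of every prefix of $s$, and the longest proper suffix in $D$ of every word of $D$.
\end{fact}

\begin{fact}[Fast convolution, e.g.~\cite{CLRS}]\label{fact:fft}
If each of two sets of integers lies in an interval of length $\ell$, their sumset can be computed as a bit array in time $O(\ell\log(2\ell))$.
\end{fact}

\begin{fact}[\cite{Wigert}]\label{fact:div}
A positive integer $n$ has $n^{o(1)}$ divisors.
\end{fact}

In \emph{Orthogonal Vectors} (OV) we are given $a_1,\dots,a_N,b_1,\dots,b_N\in\{0,1\}^d$ and ask whether $a_i\perp b_j$ for some $i,j$. Here $a\perp b$ means that no coordinate is $1$ in both vectors.

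\begin{conjecture}[OV conjecture]\label{conj:ov}
For no $\eps>0$ can OV be solved in time $O(N^{2-\eps}\poly(d))$.
\end{conjecture}

By Williams~\cite{Williams}, such an algorithm would decide satisfiability of CNF formulas with $v$ variables in time $2^{(1-\eps/2)v}$ times a polynomial in the formula length. So SETH, with bounded or unbounded clause width, implies Conjecture~\ref{conj:ov}. If $t$ is OV-hard and $0<\eps\le1$, an $O((n+m)^{2-\eps})$ algorithm for $t$-membership solves OV in time $O(N^{2-\eps}d^6)$. Since $nm\le(n+m)^2$, this justifies the second sentence in the last item of Theorem~\ref{thm:main}.

\section{Lower Bound for Word Break}\label{sec:wblower}

A dictionary can simulate an automaton by storing the state in the position of a cut. Let $M$ be a nondeterministic automaton without empty transitions. Let its states be $0,\dots,q$, where $0$ is initial and $q$ is the only accepting state. Define
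\[
D_M=\{\,\#^{q-p}\,c\,\#^{p'} : p\xrightarrow{c}p' \text{ is a transition of } M\,\}.
\]

\begin{lemma}\label{lem:nfa}
$M$ accepts a nonempty string $w$ if and only if $\pad_q(w)\in D_M^+$.
\end{lemma}

\begin{proof}
Let $w=w_1\cdots w_h$. Every word of $D_M$ has exactly one letter other than $\#$. So in a split of $\pad_q(w)$ into such words, the $i$-th piece is $\#^{q-p_{i-1}}w_i\#^{p_i}$ for some numbers $p_0,\dots,p_h$ with $p_0=0$ and $p_h=q$. These pieces all lie in $D_M$ exactly when $p_0,\dots,p_h$ is an accepting run on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wblower}]
Fix $k\ge4$ and a simple graph on the vertices $1,\dots,N$. Let $w$ be the concatenation of the strings $\langle\,S\,\$\,S\,\rangle$ over all $(k-2)$-cliques $S$, each written as a list of vertices. If there is no such clique, the answer is no. Let $M$ have the states $0,\dots,N+1$ and these transitions:
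\begin{itemize}
\item loops on all letters at $0$ and at $N+1$;
\item $0\xrightarrow{\langle}v$ and $v\xrightarrow{\rangle}N+1$ for every vertex $v$;
\item $u\xrightarrow{v}u$ and $u\xrightarrow{\$}v$ for every ordered pair $(u,v)$ of adjacent vertices.
\end{itemize}
An accepting run must leave $0$ at the start of some $\langle\,S\,\$\,S\,\rangle$. It stays at a vertex $u$ while reading $S$, moves to a neighbor $v$, stays there while reading $S$ again, and enters $N+1$. This is possible exactly when $S\cup\{u,v\}$ is a $k$-clique.

By Lemma~\ref{lem:nfa} we obtain an equivalent Word Break instance with $n=O(N^{k-1})$ and $m=O(N^3)$. It is written down combinatorially in time $O(N^{k-1})$. For $0<\eps\le1/3$, an $O(nm^{1/3-\eps}+m)$ algorithm would thus detect $k$-cliques in time $O(N^{k-3\eps})$.
\end{proof}

\section{An Algorithm for Word Break}\label{sec:wbalgo}

In this section we prove Theorem~\ref{thm:wbalgo}. Let $T$ be the set of all $i$ with $s[1..i]\in D^*$. We must decide whether $n\in T$; we may assume $n\ge1$ and $m\ge2$. We have $0\in T$, and for $i\ge1$,
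\begin{equation}\label{eq:dp}
i\in T\iff i-|v|\in T\text{ for some suffix $v\in D$ of }s[1..i].
\end{equation}

\paragraph{Preprocessing.}
The \emph{chain} of a word $w\in D$ lists the suffixes of $w$ that belong to $D$, by increasing length. The number of entries is the \emph{rank} of $w$, and it is at most $|w|$. The $j$-th entry has rank $j$, and its own chain consists of the first $j$ entries.

Using Fact~\ref{fact:ac}, we write down all chains, which have $O(m)$ entries in total. We also find for each $i$ the longest suffix $w_i\in D$ of $s[1..i]$. The words $v$ in~\eqref{eq:dp} are exactly the entries of the chain of $w_i$.

Set $\lambda=\lceil(m\log m)^{1/3}\rceil$. Divide $D$ into $\lambda$ classes according to rank modulo $\lambda$, and \emph{mark} the words in the class of smallest total length. The marked words have total length at most $m/\lambda$, and any $\lambda$ consecutive entries of a chain include a marked word.

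\paragraph{Phases.}
For each $x=0,\lambda,2\lambda,\dots$ below $n$, we extend our knowledge of $T$ from $[0,x]$ to $[0,x+\lambda]$. First we compute, for every marked word $u$, the sumset
\[
Z_u=\bigl(T\cap(x-|u|,x]\bigr)+\{\,|v|: v\text{ is in the chain of }u\,\}.
\]
Then we process $i=x+1,\dots,\min\{x+\lambda,n\}$ in order. If $w_i$ does not exist, then $i\notin T$. Otherwise we put $i$ into $T$ if one of the following tests succeeds.
\begin{enumerate}
\item For each $v$ among the first $\lambda$ and the last $\lambda$ entries of the chain of $w_i$, test whether $i-|v|\in T$.
\item If the chain has further entries, take the marked word $u$ among its last $\lambda$ entries, and test whether $i\in Z_u$.
\end{enumerate}

\paragraph{Correctness.}
The chain of $u$ is part of the chain of $w_i$. So every successful test yields a word $v$ as in~\eqref{eq:dp}.

Conversely, suppose that $v$ is as in~\eqref{eq:dp} and is not examined in step~1. Its rank exceeds $\lambda$, so $|v|>\lambda$ and $i-|v|\le x$. It also precedes $u$, so it lies in the chain of $u$, and $i-|v|>x-|u|$. Hence $i\in Z_u$.

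\paragraph{Running Time.}
By Fact~\ref{fact:fft}, the sumsets of one phase cost $O((m/\lambda)\log m)=O(\lambda^2)$. The tests cost $O(\lambda)$ per position, which is again $O(\lambda^2)$ per phase. There are $\lceil n/\lambda\rceil$ phases. Including the preprocessing, the total time is $O(n\lambda+\lambda^2+m+n\log m)=O(n\lambda+m)$. \qed

\section{Algorithms for the Easy Types}\label{sec:easy}

In this section we prove Theorem~\ref{thm:easy}. If $t$ is a subsequence of $\pipe\plus\conc\pipe$ or $\pipe\plus\conc\plus$, then $R$ is a union of one or more \emph{terms} $E$ or $E^+$, where each $E$ is a concatenation of one or more \emph{atoms}. In the first case an atom is a union of one or more letters. In the second case it is $c$ or $c^+$ for a letter $c$. No term matches the empty string, so let $n\ge1$.

For a sequence $x=x_0\cdots x_{n'-1}$ and a divisor $\ell$ of $n'$, define the \emph{columns} $X_{\ell,j}=\{x_i: i\equiv j \pmod \ell\}$ for $0\le j<\ell$. For any sets of symbols $S_0,\dots,S_{\ell-1}$,
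\begin{equation}\label{eq:fold}
x\in(S_0\cdots S_{\ell-1})^+\iff \ell\text{ divides }n'\text{ and }X_{\ell,j}\subseteq S_j\text{ for all }j.
\end{equation}
Both algorithms preprocess the columns and then test each term in time linear in its size.

\subsection{Subsequences of $\pipe\plus\conc\pipe$}

We apply~\eqref{eq:fold} with $x=s$ and with the atoms of a term as the sets $S_j$. For a term without plus we also require $\ell=n$.

For each divisor $\ell$ of $n$, list the columns without repetitions. This takes time $O(n)$ per divisor, using one reusable bit array indexed by letters. To test $X_{\ell,j}\subseteq S_j$, flag the letters of $S_j$ in the array, scan the column until an unflagged letter appears, and clear the flags. This takes time $O(|S_j|)$. By Fact~\ref{fact:div}, the total time is $n^{1+o(1)}+O(m)$.

\subsection{Subsequences of $\pipe\plus\conc\plus$}

Cut $s$ into maximal runs $x_0,\dots,x_{n'-1}$ of equal letters. We treat runs as symbols, ordered first by letter and then by length. Likewise cut each $E$ into maximal groups $S_0,\dots,S_{\ell-1}$ of atoms with equal letters. A group of $k$ atoms with letter $c$ describes $\{c^k\}$ or $\{c^{k'}:k'\ge k\}$. In both cases this is an interval in our order.

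A term $E$ matches $s$ exactly when $\ell=n'$ and $x_j\in S_j$ for all $j$. A term $E^+$ with $\ell=1$ matches exactly when $s=c^n$ and, in the two respective cases, $k$ divides $n$ or $k\le n$. The remaining terms are $E^+$ with $\ell\ge2$. Such a term can match only if $n'\ge2$, $x_0\in S_0$, and $x_{n'-1}\in S_{\ell-1}$. We discard those that fail this check.

If the first and last letters of $s$ differ, then runs from consecutive copies of $E$ do not merge, and~\eqref{eq:fold} decides the term. If they are equal, the term matches exactly when the sequence of runs lies in $S_0\,Y\,(S'Y)^*\,S_{\ell-1}$, where $Y=S_1\cdots S_{\ell-2}$ and $S'$ is the merged group $S_{\ell-1}S_0$. In this case we remove the last run of $s$ and merge it into the first, and we update $n'$. The merged run lies in $S'$ because of the check above. So the condition is now that the new sequence lies in $(S'Y)^+$, and again~\eqref{eq:fold} applies.

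Since all sets are intervals, we need only the minimum and the maximum of each column. We compute them for the divisors $\ell$ of $n'$ in decreasing order. For $\ell=n'$ the columns are singletons. Otherwise, find a prime $p$ dividing $n'/\ell$ by trial division, and use
\[
X_{\ell,j}=\bigcup_{0\le h<p}X_{p\ell,\,j+h\ell}.
\]
This costs $O(n'/\ell+p\ell)$. Each divisor occurs as $p\ell$ at most $\log_2n'$ times, and the divisors sum to at most $n'(1+\frac12+\dots+\frac1{n'})$. The total time is therefore $O(n\log^2n+m)$. \qed

\section{Lower Bounds from Orthogonal Vectors}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. By the convention on leaves, it suffices to treat the listed prefixes themselves. We begin with a way of trading the union of two letters for a plus.

Let the alphabet be $\{\#,c_1,\dots,c_g\}$, and let $\triangleright$ be a new letter. Define the code words
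\[
\phi(\#)=\triangleright\,c_1\cdots c_g,\qquad \phi(c_i)=\triangleright\,c_1\cdots c_ic_i\cdots c_g,
\]
and encode strings letter by letter. For an expression $R$, obtain $\phi(R)$ as follows. Replace each subexpression $(\#\pipe c_i)$ by $\triangleright\,c_1\cdots c_i^+\cdots c_g$, replace each remaining leaf by its code word, and flatten nested concatenations.

\begin{lemma}\label{lem:code}
$s\in L(R)$ if and only if $\phi(s)\in L(\phi(R))$.
\end{lemma}

\begin{proof}
Each replacement matches only strings that start with $\triangleright$ and contain no second $\triangleright$. In a match of $\phi(s)$, each use of a replacement therefore reads exactly one code word. It can read $\phi(c)$ exactly when the subexpression it replaced can read $c$.
\end{proof}

\subsection{The Types $\plus\pipe\conc\pipe$, $\plus\pipe\conc\plus$, and $\pipe\plus\pipe\conc$}

\paragraph{Type $\plus\pipe\conc\pipe$.}
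Let $C(b)$ be the concatenation of $d$ factors, where the $i$-th is $0$ if $b[i]=1$ and $(0\pipe1)$ otherwise. It matches exactly the vectors orthogonal to $b$. Put
\[
s=a_1a_1\,a_2a_2\cdots a_{N-1}a_{N-1}\,a_N,\qquad
R=\bigl(\,(0\pipe1)^{2d}\mid C(b_1)\mid\dots\mid C(b_N)\,\bigr)^+ .
\]
The first alternative reads two whole vectors, and every other alternative reads one. Since $s$ consists of an odd number of vectors, any match uses some $C(b_j)$ and so yields an orthogonal pair. Conversely, the first copy of each $a_i$ has an even number of vectors on either side. So every orthogonal pair yields a match.

\paragraph{Type $\plus\pipe\conc\plus$.}
Apply Lemma~\ref{lem:code} to this instance, with $0$ in the role of $\#$ and with $c_1=1$.

\paragraph{Type $\pipe\plus\pipe\conc$.}
Let $w=\$\,a_1\,\$\,a_2\cdots\$\,a_N$. Let $M_j$ have the states $0,\dots,d+1$, loops on all letters at $0$ and at $d+1$, and the transition $0\xrightarrow{\$}1$. For $1\le i\le d$, it can move from $i$ to $i+1$ on the letter $0$, and also on the letter $1$ if $b_j[i]=0$. Then $M_j$ accepts $w$ exactly when some $a_i$ is orthogonal to $b_j$. By Lemma~\ref{lem:nfa}, the string $\pad_{d+1}(w)$ matches $D_{M_1}^+\mid\dots\mid D_{M_N}^+$ exactly when an orthogonal pair exists.

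\medskip
All three instances are built in time $O(Nd^2)$. This proves item~1.

\subsection{Patterns with Optional Letters}

A \emph{pattern} is a concatenation of \emph{mandatory} factors $c$ and \emph{optional} factors $c?$, where $c$ is a letter. The factor $c?$ reads either $c$ or nothing.

\begin{lemma}\label{lem:optional}
Given an OV instance, one can construct in time $O(Nd)$ a pattern $P$ and a string $w$ over five letters, such that $w$ matches $P$ if and only if there is an orthogonal pair. Moreover, adjacent letters of $w$ are distinct, and $P$ has at most $O(d)$ consecutive optional factors.
\end{lemma}

\begin{proof}
The letters are $0,1,\mathtt x,\mathtt y,\$$. Write a vector $a$ as $\hat a=a[1]\,\mathtt x\,a[2]\,\mathtt x\cdots a[d]\,\mathtt x$. Let $Q(b)=Q_1\cdots Q_d$, where
\[
Q_i=0?\,\mathtt x?\quad\text{if }b[i]=1,\qquad Q_i=0?\,1?\,\mathtt x?\quad\text{if }b[i]=0.
\]
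To read $\hat a$, the pattern $Q(b)$ must use all $d$ factors $\mathtt x?$, so $Q_i$ must read $a[i]\,\mathtt x$. Hence $Q(b)$ matches $\hat a$ exactly when $a\perp b$. It also matches the empty string, but not $\mathtt y$. The pattern $U=\mathtt y?\,Q(0^d)$ matches the empty string, $\mathtt y$, and every $\hat a$.

The string $w$ consists of $8N+3$ \emph{segments} $z_1,\dots,z_{8N+3}$. Each odd-numbered segment is the \emph{dummy} $\mathtt y\$$. The even-numbered segments are $z_{2i}=\hat a_i\$$, where vector indices are taken modulo $N$. Define
\begin{gather*}
H=U\;\$?\;U\;\$,\qquad\qquad G(b)=Q(b)\;\$?\;U\;\$\;U\;\$,\\
P=H^{2N}\;\;\mathtt y\$\;\;G(b_1)\cdots G(b_N)\;\;\mathtt y\$\;\;H^{2N}.
\end{gather*}
The bound on the time and the two additional properties are immediate.

Each of $H$, $G(b)$, and $\mathtt y\$$ ends with a mandatory $\$$, so in any match it reads whole segments. Counting the letters $\$$ shows the following.
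\begin{itemize}
\item $H$ reads one or two segments, and these can be arbitrary.
\item $G(b)$ reads two or three segments. It can read any two. It can read three exactly when the first of them is $\hat a\$$ with $a\perp b$.
\end{itemize}

Suppose that $w$ matches $P$. The two parts $\mathtt y\$$ of $P$ read dummies, and the number of segments between any two dummies is odd. So some $G(b_j)$ reads three segments, which yields an orthogonal pair.

Conversely, let $a_i\perp b_j$. Choose $h\in[N,2N)$ with $h+j\equiv i\pmod N$. Let the first $H^{2N}$ read $2h$ segments, which is possible because $2N\le2h\le4N$. Then $\mathtt y\$$ reads $z_{2h+1}$. Let every $G(b_{j'})$ with $j'\ne j$ read two segments. Then $G(b_j)$ starts at $z_{2h+2j}=\hat a_i\$$, and we let it read three. The second $\mathtt y\$$ reads the dummy $z_{2h+2N+3}$. There remain $6N-2h\in[2N,4N]$ segments, which the last $H^{2N}$ can read.
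\end{proof}

\subsection{The Types $r\conc u$}

We first treat empty $r$. Take $P$ and $w$ from Lemma~\ref{lem:optional}. Let $\kappa=O(d)$ be the largest number of consecutive optional factors in $P$, and let $K=2\kappa+1$. The text is $s=\pad_K(w)$. The expression $R$ is obtained from $P$ by replacing each $c?$ by an expression $O_c$, and inserting a \emph{filler} $F$ before the first factor and after every factor. We choose $F$ and $O_c$ as follows.
\[
\begin{array}{l|l|l}
\text{type}&F&O_c\\\hline
\conc\kstar&\#^\star&c^\star\\
\conc\plus\kstar&(\#^\star)^+&(c^\star)^+\\
\conc\pipe\kstar&(\#\pipe\#^\star)&(\#\pipe c)\\
\conc\plus\pipe&\#^+&(\#\pipe c)^+\\
\conc\pipe\plus&(\#\pipe\#^+)&(\#\pipe c)\\
\conc\pipe\conc&(\#\pipe\#^2\pipe\cdots\pipe\#^K)&(\#\pipe c)\\
\conc\plus\conc\ \text{(after applying $\phi$)}&\#^+&(\#\pipe c)
\end{array}
\]
In the first six rows, $R$ has the stated type. In the last row we finally pass to $\phi(R)$ and $\phi(s)$, which is an equivalent instance by Lemma~\ref{lem:code}. The factors of $\phi(R)$ are letters, letters under a plus, and copies of $(\phi(\#))^+$, so its type is $\conc\plus\conc$. In every row the construction takes time $O(NdK^2)=O(Nd^3)$.

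We claim that $s$ matches $R$ if and only if $w$ matches $P$. The proof uses only two properties, which hold in all rows:
\begin{enumerate}
\item[(a)] $\{\#,\#^2,\dots,\#^K\}\subseteq L(F)\subseteq\{\#\}^*$;
\item[(b)] $L(O_c)\subseteq\{\#,c\}^*$, and $L(O_c)$ contains $c$ as well as $\#$ or the empty string.
\end{enumerate}

Given a match of $s$, erase all letters $\#$. We obtain a match of $w$ in which each factor $c?$ reads a power of $c$. Adjacent letters of $w$ are distinct, so each exponent is at most one. Thus $w$ matches $P$.

Given a match of $w$, let every factor that reads a letter of $w$ read the same letter in $s$. Each block $\#^K$ of $s$ must then be read by some $e\le\kappa$ expressions $O_c$, coming from skipped factors, together with the $e+1$ fillers around them. Let each of these $O_c$ read at most one letter, and let all fillers but one read a single letter. Between $K-2e\ge1$ and $K$ letters remain, and the last filler reads them. This proves the claim.

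Finally, let $r\in\{\plus,\pipe\}^*$ be arbitrary, and let $(R,s)$ be the instance for $\conc u$. As in~\cite{BI}, we use a new letter $\mathtt z$ to prevent repetition. Make $\mathtt z$ the first child of the root of $R$, and put above the root a path of one-child nodes labelled by $r$. The result has type $r\conc u$ and describes $L(\mathtt zR)$ or $L(\mathtt zR)^+$. Since $\mathtt zs$ contains only one $\mathtt z$, it matches exactly when $s$ matches $R$. This proves item~2. \qed

\section{The Dichotomy}\label{sec:dichotomy}

The simplification rules are justified essentially as in~\cite{BGL}.

\begin{proof}[Proof of Lemma~\ref{lem:simplify}]
Rules 1 and 2 delete one entry $t_i$ of the type, namely the second $p$ or the second $\plus$. Given an expression of the longer type, delete every inner node on level $i$ and put its children in its place. This preserves the language, because $\conc$ and $\pipe$ are associative and
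\[
(E^+)^+=E^+,\qquad(E^\star)^\star=E^\star,\qquad(E_1^+\pipe E_2)^+=(E_1\pipe E_2)^+.
\]
Given an expression of the shorter type, insert a one-child node labelled $t_i$ above every inner node on level $i$. The deletion just described undoes this step, so the language is again preserved.

For rule 3, in either direction, relabel the inner nodes on level $|r|+1$. The expressions $E^\star$ and $E^+$ match the same nonempty strings. The nonempty strings matched by a union or a plus depend only on the nonempty strings matched by its operands. So the answer is unchanged for nonempty $s$. For empty $s$, evaluate the expression bottom-up in linear time, and output a one-leaf instance with the same answer.

Each rule decreases the length of the type plus its number of stars, which gives termination.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $t$ does not simplify, and let $r$ be its longest prefix in $\{\plus,\pipe\}^*$. Since rules 1 and 2 do not apply, $r$ alternates and avoids $\plus\pipe\plus$. So $r$ is a substring of $\pipe\plus\pipe$. If $t=r$, then $t$ is a subsequence of $\pipe\plus\conc\pipe$, and Theorem~\ref{thm:easy} applies. Otherwise $t=r\conc u$ for some $u$, since rule 3 does not apply.

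By rule 1, $u$ does not start with $\conc$ and has no two equal adjacent entries. So unless $u$ is empty, $\plus$, or $\pipe$, it starts with one of the seven strings in item~2 of Theorem~\ref{thm:hard}, and $t$ is OV-hard. For the three remaining values of $u$ we distinguish by $r$.
\begin{itemize}
\item If $r$ is a substring of $\pipe\plus$, then $t$ is a subsequence of $\pipe\plus\conc\plus$ or $\pipe\plus\conc\pipe$, and Theorem~\ref{thm:easy} applies.
\item If $r=\plus\pipe$ and $u$ is empty, the problem is Word Break, and Theorems~\ref{thm:wbalgo} and~\ref{thm:wblower} apply.
\item If $r=\plus\pipe$ and $u$ is nonempty, or if $r=\pipe\plus\pipe$, then $t$ is OV-hard by item~1 of Theorem~\ref{thm:hard}.\qedhere
\end{itemize}
\end{proof}

\end{document}
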